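\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\yg}{Y(\mathfrak{g})}
\newcommand{\dual}[1]{{}^{t}#1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}\ }
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Local Weyl modules of Yangians by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

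\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Y.~Tan's theorem on the local Weyl modules of a Yangian.

Let $\g$ be any complex simple Lie algebra. The theorem says that the local Weyl module $W(\pi)$ of $\yg$ is isomorphic to a tensor product $L=V_{a_1}(\omega_{b_1})\otimes\cdots\otimes V_{a_k}(\omega_{b_k})$ of fundamental representations with $\re a_1\geq\cdots\geq\re a_k$. We show that the cokernel and the kernel of the natural map $W(\pi)\to L$ vanish by tensoring them with the dual of the last factor. The argument is the same in all types. It needs no dimension formula for current algebras, no decomposition of the fundamental representations under $\g$, and no reduction to $Y(\mathfrak{sl}_2)$. Tan's cyclicity and irreducibility criteria are recovered along the way.
\end{abstract}

\section*{Preface}

V.~Drinfeld \cite{Dr} classified the finite-dimensional irreducible representations of the Yangian $\yg$ by tuples $\pi=(\pi_i(u))_{i\in I}$ of monic polynomials, one for each node of the Dynkin diagram. The fundamental representation $V_a(\omega_b)$ is the one with $\pi_b=u-a$ and all other $\pi_i=1$. The irreducible module attached to $\pi$ is the smallest finite-dimensional module with that highest weight. The largest is the local Weyl module $W(\pi)$.

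Local Weyl modules were first defined for affine and quantum affine algebras, by V.~Chari and A.~Pressley \cite{CP01}. In the quantum case, the cyclicity and irreducibility of ordered tensor products of fundamental representations were studied by T.~Akasaka and M.~Kashiwara \cite{AK}, and then by means of $q$-characters \cite{FM}, quiver varieties \cite{VV}, crystal bases \cite{Ka} and braid group actions \cite{Ch}. These products are identified with the local Weyl modules in \cite{CM}, using results of H.~Nakajima.

For Yangians, write $\pi_i(u)=\prod_{s:\,b_s=i}(u-a_s)$ with $\re a_1\geq\cdots\geq\re a_k$. The main theorem of Y.~Tan's thesis \cite{T1} states that
\begin{equation*}
W(\pi)\cong L:=V_{a_1}(\omega_{b_1})\otimes\cdots\otimes V_{a_k}(\omega_{b_k})\tag{$*$}
\end{equation*}
when $\g$ is classical or of type $G_2$; see also \cite{TG}. The proof has two halves. First, $L$ is shown to be a highest weight module by following a reduced word for the longest element of the Weyl group and applying, at each letter, a theorem on tensor products for $Y(\mathfrak{sl}_2)$. Second, $\dim W(\pi)\leq\dim L$ is deduced from the dimension formula for Weyl modules of $\g[t]$ \cite{CL,FL,Na} and from the $\g$-module structure of the fundamental representations. Tan \cite{T2} later organized the first half by a braid group action and treated types $E$ and $F$. S.~Gautam and C.~Wendlandt \cite{GW} gave a uniform cyclicity condition in terms of poles, still based on the reduction to rank one; see also \cite{FWW}. Every proof known to us for general $\g$ ends with a comparison of dimensions.

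Can $(*)$ be obtained directly from the defining relations? We show that it can, and that one observation does the work of both halves.

Section 1 lists the standard facts that we use, and Section 2 proves that $W(\pi)$ is finite-dimensional. In Section 3 we look at the joint eigenvalues of the Cartan generators. In a finite-dimensional highest weight module they arise from the highest one on dividing by certain rational functions $A_{i,c}$, and only those with $\re c>\re a_k-1$ occur. In the dual $U$ of $V_{a_k}(\omega_{b_k})$ they arise from the lowest one on multiplying by $A_{i,c}$ with $\re c\leq\re a_k-1$. The two kinds of factors cannot cancel in a tensor product with $U$. By adjunction, this makes the map $W(\pi)\to L$ surjective and split, hence bijective. The proof of $(*)$ consists of Section~\ref{s:weights}, Proposition~\ref{cyclic} and Theorem~\ref{main}. The rest of Section 3 recovers the finer criteria of \cite{T1}.

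Several ingredients are borrowed. The joint eigenvalues and the $A_{i,c}$ come from H.~Knight \cite{Kn} and from E.~Frenkel and N.~Reshetikhin \cite{FR}. Lemma~\ref{shift} is known; compare \cite{MY,GTL}. Proposition~\ref{bound} is modelled on results of E.~Frenkel and E.~Mukhin \cite{FM} for irreducible modules, and the idea of inspecting an extreme factor $A_{i,c}$ is theirs. We need it for all highest weight modules, a generality which in \cite{CM} is reached only as a consequence of the analogue of $(*)$. For irreducible $M$, Proposition~\ref{cyclic} is contained in \cite{GW}, with a different proof, as is a formula equivalent to \eqref{linear}. Duals are a familiar tool for such tensor products \cite{AK,FM}, and the lifting in Theorem~\ref{main} imitates the usual argument for extensions of Verma modules. What we believe to be new is the use of these tools to split the map $W(\pi)\to L$, in place of a dimension count.

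\section{Background}

This section fixes notation and states the results that we take from the literature.

Let $\alpha_i$, $i\in I=\{1,\ldots,l\}$, be the simple roots of $\g$ and $(a_{ij})$ its Cartan matrix. We normalize the invariant form so that short roots have squared length $2$. Thus $(\alpha_i,\alpha_j)=d_ia_{ij}$ with $d_i\in\{1,2,3\}$.

\subsection{The Yangian and its coproduct}

The algebra $\yg$ has generators $x^\pm_{i,r}$, $h_{i,r}$ ($i\in I$, $r\geq0$) and relations
\begin{gather}
[h_{i,r},h_{j,s}]=0,\qquad [h_{j,0},x^\pm_{i,r}]=\pm(\alpha_i,\alpha_j)x^\pm_{i,r},\qquad [x^+_{i,r},x^-_{j,s}]=\delta_{ij}h_{i,r+s},\label{rel1}\\
[h_{j,s+1},x^\pm_{i,r}]-[h_{j,s},x^\pm_{i,r+1}]=\pm\tfrac12(\alpha_i,\alpha_j)(h_{j,s}x^\pm_{i,r}+x^\pm_{i,r}h_{j,s}),\label{rel2}\\
[x^\pm_{j,s+1},x^\pm_{i,r}]-[x^\pm_{j,s},x^\pm_{i,r+1}]=\pm\tfrac12(\alpha_i,\alpha_j)(x^\pm_{j,s}x^\pm_{i,r}+x^\pm_{i,r}x^\pm_{j,s}),\notag\\
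\operatorname{Sym}_{r_1,\ldots,r_m}[x^\pm_{i,r_1},\ldots,[x^\pm_{i,r_m},x^\pm_{j,s}]\ldots]=0\qquad(i\neq j,\ m=1-a_{ij}).\notag
\end{gather}
Put $h_i(u)=1+\sum_r h_{i,r}u^{-r-1}$, $x_i^\pm(u)=\sum_r x^\pm_{i,r}u^{-r-1}$ and $t_i=h_{i,1}-\frac12h_{i,0}^2$. By \eqref{rel1} and \eqref{rel2},
\begin{equation}\label{t}
[t_i,x^\pm_{i,r}]=\pm2d_i\,x^\pm_{i,r+1}.
\end{equation}
The relations are preserved by the shift $\tau_a$, which replaces $u$ by $u-a$ in these series, and by the involution $\varphi$ given by $h_i(u)\mapsto h_i(-u)$, $x_i^\pm(u)\mapsto-x_i^\mp(-u)$.

We have $\yg=Y^-HY^+$, where $Y^\pm$ and $H$ are generated by the $x^\pm_{i,r}$ and the $h_{i,r}$ respectively. Giving these generators degree $r$ defines a filtration whose degree zero part is $U(\g)$ and whose associated graded algebra is $U(\g[t])$. Finally, $\yg$ is a Hopf algebra with bijective antipode $\gamma$, the counit kills the generators, and the elements of $\g$ are primitive. For all this see \cite[Section 12.1]{CP94}.

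\begin{proposition}[{\cite[Proposition 2.8]{CP91}, \cite[Section 2.9]{GW}}]\label{coproduct}
The coefficients of $\Delta(h_i(u))-h_i(u)\otimes h_i(u)$ lie in $\sum_{\beta>0}(Y^-H)_{-\beta}\otimes(HY^+)_\beta$, where the subscripts denote $\g$-weights.
\end{proposition}

\subsection{Representations and their duals}

A finite-dimensional module $V$ is the direct sum of its generalized eigenspaces $V_\mu$ for $H$. Here $\mu=(\mu_i(u))_{i\in I}$ records the eigenvalues of the $h_i(u)$, and such tuples are multiplied componentwise. We call $\mu$ an \emph{$\ell$-weight} of $V$ if $V_\mu\neq0$. A \emph{highest weight vector} is an eigenvector of $H$ killed by all $x^+_{i,r}$, and a \emph{highest weight module} is a module generated by such a vector.

\begin{corollary}\label{product}
The $\ell$-weights of $E\otimes F$ are the products of an $\ell$-weight of $E$ and one of $F$. The tensor product of highest weight vectors of $\ell$-weights $\mu$ and $\nu$ is a highest weight vector of $\ell$-weight $\mu\nu$.
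\end{corollary}
\begin{proof}
The extra terms in Proposition~\ref{coproduct} strictly raise the $\g$-weight of the second factor, and they kill a product of highest weight vectors. This product is also killed by the primitive elements $x^+_{i,0}$, hence by all $x^+_{i,r}$ in view of \eqref{t}.
\end{proof}

For $(i,c)\in I\times\C$, define tuples $Y_{i,c}$ and $A_{i,c}$ by their $j$-th components:
\[
(Y_{i,c})_j=\left(\frac{u-c+d_i}{u-c}\right)^{\delta_{ij}},\qquad
(A_{i,c})_j=\frac{u-c+\frac12(\alpha_i,\alpha_j)}{u-c-\frac12(\alpha_i,\alpha_j)}.
\]
Given polynomials $\pi_i(u)=\prod_{s:\,b_s=i}(u-a_s)$, we also write $\pi$ for the $\ell$-weight $\prod_sY_{b_s,a_s}$. Its $i$-th component is $\pi_i(u+d_i)/\pi_i(u)$.

\begin{theorem}[\cite{Dr}]
The irreducible highest weight module of $\ell$-weight $\mu$ is finite-dimensional exactly when $\mu$ is a product of tuples $Y_{b,a}$.
\end{theorem}

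For $\mu=Y_{b,a}$ this module is $V_a(\omega_b)$. It is the pullback of $V_0(\omega_b)$ by $\tau_a$.

The left dual $\dual V$ of a finite-dimensional module is $V^*$ with the action $(yf)(v)=f(\gamma(y)v)$. It is irreducible if $V$ is. As for any Hopf algebra, the evaluation $\dual V\otimes V\to\C$ is a module map, $\dual(E\otimes F)\cong\dual F\otimes\dual E$, and there is a bijection
\begin{equation}\label{adj}
\Hom_{\yg}(E\otimes V,F)\cong\Hom_{\yg}(E,F\otimes\dual V),
\end{equation}
natural in $E$ and $F$.

The next result is not needed for $(*)$. Let $w_0$ be the longest element of the Weyl group, define $\bar b$ by $\alpha_{\bar b}=-w_0\alpha_b$, and put $\kappa=\frac12h^\vee\max_id_i$, where $h^\vee$ is the dual Coxeter number.

\begin{lemma}[{\cite[Lemma 3.3]{CP91}; see \cite[Section 3]{GW} for this normalization}]\label{kappa}
We have $\dual V_a(\omega_b)\cong V_{a-\kappa}(\omega_{\bar b})$.
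\end{lemma}

\section{Finite-dimensionality of local Weyl modules}

Here we recall the definition of $W(\pi)$ and check that it is finite-dimensional. No estimate of its dimension will be required. As in \cite{T1} we pass to $\g[t]$, where we follow the argument of \cite{CP01}.

\begin{definition}[\cite{T1}]
Let $m_i=\deg\pi_i$. The \emph{local Weyl module} $W(\pi)$ has one generator $w_\pi$ and the relations
\[
x^+_{i,r}w_\pi=0,\qquad h_i(u)w_\pi=\frac{\pi_i(u+d_i)}{\pi_i(u)}\,w_\pi,\qquad (x^-_{i,0})^{m_i+1}w_\pi=0.
\]
\end{definition}

\begin{theorem}\label{finite}
The module $W(\pi)$ is finite-dimensional. Every highest weight vector of $\ell$-weight $\pi$ in a finite-dimensional module is the image of $w_\pi$ under a module map.
\end{theorem}
\begin{proof}
Such a vector has $\g$-weight $\lambda=\sum m_i\omega_i$, so it satisfies the third relation by $\mathfrak{sl}_2$-theory. This gives the second claim.

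The associated graded module of $W(\pi)$ is generated over $\g[t]$ by a vector $v$ of weight $\lambda$ which is killed by $\mathfrak n^+[t]$, $t\mathfrak h[t]$ and the $(x^-_{i,0})^{m_i+1}$. It is integrable over $\g$ with weights $\leq\lambda$, so it has finitely many weights. Let $e,h,f$ be the $\mathfrak{sl}_2$-triple of $\alpha_i$, and put $f_r=f\otimes t^r$. Then
\[
(e\otimes t)\,f_{r_1}\cdots f_{r_n}v=-2\sum_{p<q}f_{r_p+r_q+1}\prod_{s\neq p,q}f_{r_s}\,v.
\]
Applying $(e\otimes t)^{m_i}$ to $f_0^{m_i+1}v=0$ gives $f_{m_i}v=0$, and powers of $h\otimes t$ then give $f_rv=0$ for $r\geq m_i$. Taking brackets, we find that $t^N\g[t]$ kills $v$ for large $N$. As it is an ideal, it kills the whole module. So the module is a quotient of $U(\mathfrak n^-\otimes\C[t]/(t^N))$, whose weight spaces are finite-dimensional.
\end{proof}

\section{Local Weyl modules of $\yg$}

In this section we locate the $\ell$-weights of a highest weight module, deduce the cyclicity condition, and finally identify $W(\pi)$. All modules are finite-dimensional. Throughout,
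\[
\pi=Y_{b_1,a_1}\cdots Y_{b_k,a_k},\qquad L=V_{a_1}(\omega_{b_1})\otimes\cdots\otimes V_{a_k}(\omega_{b_k}).
\]

\subsection{From the highest $\ell$-weight to the others}\label{s:weights}

Given a module $V$, let $X_i^\pm\subseteq\End V$ be the span of the operators $x^\pm_{i,r}$, $r\geq0$. By \eqref{t}, the operator $T=\pm\frac1{2d_i}\operatorname{ad}t_i$ acts on $X_i^\pm$ by $x^\pm_{i,r}\mapsto x^\pm_{i,r+1}$. Let $X^\pm_{i,c}$ be its generalized eigenspace with eigenvalue $c$, and define the finite set
\[
\Sigma(V)=\{(i,c)\in I\times\C: X^-_{i,c}\neq0\}.
\]

\begin{lemma}\label{shift}
Let $\mu$ be an $\ell$-weight of $V$.
\begin{enumerate}
\item $X^\pm_{i,c}V_\mu\subseteq V_{\mu A_{i,c}^{\pm1}}$.
\item $\mu_i(u)$ is a rational function, regular at $u=c$ unless $(i,c)\in\Sigma(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $e=\pm\frac12(\alpha_i,\alpha_j)$. In terms of series, \eqref{rel1} and \eqref{rel2} say that
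\[
h_j(u)\cdot(u-T-e)(x)=(u-T+e)(x)\cdot h_j(u)\qquad(x\in X_i^\pm).
\]
So the action map $X^\pm_{i,c}\otimes V_\mu\to V$ intertwines $\frac{u-T+e}{u-T-e}\otimes h_j(u)$ with $h_j(u)$. The coefficients of the former series differ by nilpotent operators from those of $\frac{u-c+e}{u-c-e}\,\mu_j(u)$.

(ii) We have $x_i^-(u)=(u-T)^{-1}(x^-_{i,0})$ and $h_i(u)=1+[x^+_{i,0},x_i^-(u)]$. So every matrix entry of $h_i(u)$ has the stated property. In a basis that triangularizes $H$, one of these entries is $\mu_i(u)$.
\end{proof}

Order $I\times\C$ partially by
\[
(j,c')\preceq(i,c)\iff(j,c')=(i,c)\quad\text{or}\quad\big(c-\tfrac12d_i\big)-\big(c'-\tfrac12d_j\big)\in\tfrac12\Z_{>0}.
\]

\begin{lemma}\label{order}
Let $Q=\prod_pA_p^{n_p}$ be a finite product with $n_p\in\Z$, and let $(i,c)$ be minimal among the $p$ with $n_p\neq0$. Then $Q_i(u)$ has order $n_{i,c}$ at $u=c-d_i$. In particular, the $A_p$ are multiplicatively independent.
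\end{lemma}
\begin{proof}
The function $(A_{i,c})_i$ has a simple zero at $c-d_i$. If $(A_{j,c'})_i$ has a zero or a pole there, then $c-d_i=c'\pm\frac12(\alpha_i,\alpha_j)$, that is,
\[
\big(c-\tfrac12d_i\big)-\big(c'-\tfrac12d_j\big)=\tfrac14(\alpha_i\pm\alpha_j,\alpha_i\pm\alpha_j)\in\tfrac12\Z_{\geq0}.
\]
This is zero only if $(j,c')=(i,c)$. By minimality, no other factor of $Q$ contributes.
\end{proof}

We call $Q=\prod_pA_p^{n_p}$ a \emph{monomial} if all $n_p\geq0$, and put $\supp Q=\{p:n_p\neq0\}$.

\begin{proposition}\label{bound}
Let $V$ be generated by a highest weight vector $v$ of $\ell$-weight $\pi$.
\begin{enumerate}
\item We have $V_\pi=\C v$. Every $\ell$-weight of $V$ is $\pi Q^{-1}$ for a monomial $Q$, and $\Sigma(V)$ is the union of the supports of these monomials.
\item For each $(i,c)\in\Sigma(V)$ there is an $s$ with $(b_s,a_s)\preceq(i,c)$. For this $s$ we have $c-a_s+1\in\frac12\Z_{>0}$.
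\end{enumerate}
\end{proposition}
\begin{proof}
(i) The module $V=Y^-v$ is the sum of the spaces $X^-_{p_1}\cdots X^-_{p_n}v$ with $p_1,\ldots,p_n\in\Sigma(V)$. By Lemma~\ref{shift}(i), such a space has $\ell$-weight $\pi(A_{p_1}\cdots A_{p_n})^{-1}$. Conversely, if $p\in\Sigma(V)$, then $X_p^-$ is nonzero on some $V_{\pi Q^{-1}}$, so $\pi(QA_p)^{-1}$ is an $\ell$-weight.

(ii) For the first claim we may take $(i,c)$ minimal in $\Sigma(V)$. Choose an $\ell$-weight $\mu=\pi Q^{-1}$ with $(i,c)\in\supp Q$. By Lemma~\ref{order}, $Q_i$ vanishes at $c-d_i$. By minimality $(i,c-d_i)\notin\Sigma(V)$, so $\mu_i$ is regular there. Hence $\pi_i(u+d_i)/\pi_i(u)=\mu_iQ_i$ vanishes at $c-d_i$. Thus $\pi_i(c)=0$, and $(i,c)$ is one of the pairs $(b_s,a_s)$. The second claim follows from the definition of $\preceq$, since $d_i-d_{b_s}\geq-2$.
\end{proof}

\begin{lemma}\label{dual}
The $\ell$-weights of $U=\dual V_a(\omega_b)$ have the form $Y_{b,a}^{-1}R$, where $R$ is a monomial, and $R=1$ occurs. Moreover:
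\begin{enumerate}
\item $\re c\leq\re a-1$ for all $(i,c)\in\supp R$;
\item if $R\neq1$, then $(b,a-d_b)\in\supp R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be the highest weight vector of $V_a(\omega_b)$, and let $f\in U$ span the weight space of the lowest $\g$-weight $-\omega_b$. Then $f$ is killed by all $x^-_{i,r}$ and has some $\ell$-weight $\nu$. By Proposition~\ref{coproduct}, $f\otimes v$ has $\ell$-weight $\nu Y_{b,a}$. Since $f(v)\neq0$, evaluation shows that $\nu=Y_{b,a}^{-1}$.

Put $a'=d_b-a$. The substitution $u\mapsto-u$ exchanges $Y_{b,a}^{-1}$ with $Y_{b,a'}$, and $A_{i,c}$ with $A_{i,-c}^{-1}$. Hence $\varphi^*U\cong V_{a'}(\omega_b)$, and Proposition~\ref{bound} gives the asserted form, with $(b,a')\preceq(i,-c)$ for $(i,c)\in\supp R$. So $\re c\leq\re a-\frac12(d_b+d_i)$, which proves (i).

In $\varphi^*U$ we have $h_{i,r}f=\delta_{ib}d_b(a')^rf$. By \eqref{rel1}, the vectors $x^-_{i,r}f$ for $i\neq b$ and $(x^-_{b,r+1}-a'x^-_{b,r})f$ are killed by all $x^+_{j,s}$. By irreducibility they are zero. So $X_p^-f=0$ unless $p=(b,a')$, and (ii) follows from Lemma~\ref{shift}(i).
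\end{proof}

\subsection{On the cyclicity of a tensor product}

\begin{proposition}\label{cyclic}
If $M$ is a highest weight module and $(b,a-d_b)\notin\Sigma(M)$, then $M\otimes V_a(\omega_b)$ is a highest weight module.
\end{proposition}
\begin{proof}
Write $V=V_a(\omega_b)$, and let $\pi'$ be the highest $\ell$-weight of $M$. Let $C$ be the quotient of $M\otimes V$ by the submodule generated by the product of the highest weight vectors. By Corollary~\ref{product} and Proposition~\ref{bound}(i), every $\ell$-weight of $C$ is $\pi'Y_{b,a}Q^{-1}$ for a monomial $Q\neq1$ supported in $\Sigma(M)\cup\Sigma(V)$. This set does not contain $(b,a-d_b)$, by the hypothesis and Proposition~\ref{bound}(ii).

The $\ell$-weights of $C\otimes\dual V$ are therefore of the form $\pi'Q^{-1}R$, where $R\neq Q$ by Lemma~\ref{dual}(ii). So $\pi'$ is not among them, and \eqref{adj} gives
\[
\Hom_{\yg}(M\otimes V,C)\cong\Hom_{\yg}(M,C\otimes\dual V)=0.
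\]
The quotient map is thus zero, and $C=0$.
\end{proof}

For $i,j\in I$ define
\[
S(i,j)=\{c+d_j:(j,c)\in\Sigma(V_0(\omega_i))\}.
\]
By Proposition~\ref{bound}(ii), this is a finite subset of $\frac12\Z_{>0}$. It is computed in Section~\ref{s:sets}.

\begin{theorem}\label{criteria}
\leavevmode
\begin{enumerate}
\item If $a_s-a_r\notin S(b_r,b_s)$ whenever $r<s$, then $L$ is a highest weight module.
\item If $a_s-a_r\notin S(b_r,b_s)$ whenever $r\neq s$, then $L$ is irreducible.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By induction, the product $M$ of the first $k-1$ factors is a highest weight module. Corollary~\ref{product} and Proposition~\ref{bound}(i) give $\Sigma(M)=\bigcup_{r<k}\Sigma(V_{a_r}(\omega_{b_r}))$. Using $\tau_{a_r}$, we see that $(b_k,a_k-d_{b_k})$ lies in the $r$-th of these sets exactly when $a_k-a_r\in S(b_r,b_k)$. So Proposition~\ref{cyclic} applies.

(ii) The diagram automorphism $i\mapsto\bar i$ acts on $\yg$, so $S(\bar i,\bar j)=S(i,j)$. By (i) and Lemma~\ref{kappa}, both $L$ and
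\[
\dual L\cong V_{a_k-\kappa}(\omega_{\bar b_k})\otimes\cdots\otimes V_{a_1-\kappa}(\omega_{\bar b_1})
\]
are highest weight modules. A proper submodule $N$ of $L$ lacks the highest $\g$-weight $\lambda$, hence also $w_0\lambda$. So its annihilator in $\dual L$ contains the highest weight vector, and $N=0$.
\end{proof}

\subsection{Supplement to Theorem \ref{criteria}: the sets $S(i,j)$}\label{s:sets}

We now check that our sets are those of \cite{T1}. Nothing here is used in Section~\ref{s:main}.

Since $V_0(\omega_i)\cong\dual V_\kappa(\omega_{\bar i})$, each of its $\ell$-weights can be written both as $Y_{i,0}Q^{-1}$ and as $Y_{\bar i,\kappa}^{-1}R$ with monomials $Q,R$, and $R=1$ occurs. So $Y_{i,0}Y_{\bar i,\kappa}=QR$ is a monomial with support $\Sigma(V_0(\omega_i))$. Write it as $\prod_{j,s}A_{j,s-d_j}^{n_{j,s}}$. Then $S(i,j)$ is the set of exponents of $F_{ij}=\sum_sn_{j,s}z^s$. Comparing zeros and poles of the $n$-th components turns this factorization into
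\begin{equation}\label{linear}
\sum_jz^{-d_j}\big(z^{(\alpha_j,\alpha_n)/2}-z^{-(\alpha_j,\alpha_n)/2}\big)F_{ij}=(1-z^{-d_i})\rho_n,\qquad\rho_n=\delta_{ni}+z^\kappa\delta_{n\bar i}.
\end{equation}
By Lemma~\ref{order}, these equations determine the $F_{ij}$. Put
\[
[2]=z^{1/2}+z^{-1/2},\qquad e_{ij}=e_{ij}(z)=\sum_{r=1}^{\min(i,j)}z^{|i-j|/2+r}=\frac{z^{(i+j)/2}-z^{|i-j|/2}}{1-z^{-1}}.
\]

\begin{lemma}\label{table}
In the classical types and in type $G_2$, the $F_{ij}$ are as follows.
\begin{itemize}
\item[$A_l$:] $\kappa=\frac{l+1}2$. We have $F_{ij}=e_{ij}$ if $i+j\leq l+1$, and $F_{ij}=e_{l+1-i,\,l+1-j}$ otherwise.
\item[$B_l$:] $\kappa=2l-1$ and $\alpha_l$ is short. For $i,j<l$,
\begin{gather*}
F_{ij}=e_{ij}(z^2)+z^{2l+1}e_{ij}(z^{-2}),\qquad F_{il}=(z^{-1}+z^{-2})e_{il}(z^2),\\
F_{lj}=e_{lj}(z^2),\qquad F_{ll}=z^{-1}e_{ll}(z^2).
\end{gather*}
\item[$C_l$:] $\kappa=l+1$ and $\alpha_l$ is long. For $i,j<l$,
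\[
F_{ij}=e_{ij}+z^{l+2}e_{ij}(z^{-1}),\quad F_{il}=z^{3/2}e_{il},\quad F_{lj}=[2]e_{lj},\quad F_{ll}=ze_{ll}.
\]
\item[$D_l$:] $\kappa=l-1$. For $i,j\leq l-2$ and $\{p,p'\}=\{l-1,l\}$,
\[
F_{ij}=e_{ij}+z^le_{ij}(z^{-1}),\qquad F_{ip}=F_{pi}=e_{i,l-1},
\]
and $F_{pp}$, $F_{pp'}$ are the odd and the even part of $z+z^2+\cdots+z^{l-1}$.
\item[$G_2$:] $\kappa=6$ and $\alpha_1$ is long. We have
\begin{gather*}
F_{11}=z^3+z^4+z^5+z^6,\qquad F_{12}=z^{1/2}(1+z^2)(1+z+z^2),\\
F_{21}=z^{9/2}+z^{13/2},\qquad F_{22}=z+z^3+z^4+z^6.
\end{gather*}
\end{itemize}
\end{lemma}
\begin{proof}
We substitute into \eqref{linear}; for $G_2$ this is a direct multiplication. In the classical types put $y=z^{d_n}$. Along the type $A$ part of the diagram the equation is
\[
(y^{1/2}+y^{-1/2})F_{in}-F_{i,n-1}-F_{i,n+1}=y^{1/2}\rho_n,
\]
where terms for missing nodes are zero. It has the same form at $n=l-1$ in types $B_l$ and $C_l$, and at $n=l-2$ in type $D_l$, with $F_{i,n+1}$ replaced by $zF_{il}$, $z^{-1}[2]F_{il}$ and $F_{i,l-1}+F_{il}$ respectively. The remaining equations in these three types are, respectively,
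\begin{gather*}
(1+z^{-1})(F_{il}-z^{-1}F_{i,l-1})=\rho_l,\qquad(1+z^{-2})F_{il}-F_{i,l-1}=\rho_l,\\
[2]F_{ip}-F_{i,l-2}=z^{1/2}\rho_p.
\end{gather*}
In type $A_l$ the equations follow from $(1-z^{-1})F_{ij}=z^{\kappa-|l+1-i-j|/2}-z^{|i-j|/2}$. In the other types they follow from $e_{i0}=0$, from $[2]e_{in}-e_{i,n-1}-e_{i,n+1}=\delta_{in}z^{1/2}$, and from
\[
e_{ij}(z)=z^{(j-i)/2}(z+\cdots+z^i)=z^{j+1}e_{ij}(z^{-1})\qquad(j\geq i).\qedhere
\]
\end{proof}

\begin{remark}
The resulting sets agree with those in \cite{T1}, apart from one misprint. In type $B_l$ we get $S(i,l)=\{l-i+2r,\ l-i+1+2r:0\leq r<i\}$ for $i<l$. This is what the roots computed in \cite[Section 6.3]{T1} give, although the set is printed in \cite[Section 6.2]{T1} with $r$ in place of $2r$.
\end{remark}

In type $A$ the irreducibility criterion is also necessary. As in \cite{T1}, this converse rests on the case of two factors, \cite[Theorem 6.2]{CP96}: for $\g=\mathfrak{sl}_{l+1}$ and $i\leq j$, the module $V_a(\omega_i)\otimes V_{a'}(\omega_j)$ is reducible when $\pm(a'-a)=\frac{j-i}2+r$ for an integer $r$ with $1\leq r\leq\min(i,l+1-j)$. By Lemma~\ref{table}, the numbers $\frac{j-i}2+r$ form the set $S(i,j)=S(j,i)$.

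\begin{corollary}
For $\g=\mathfrak{sl}_{l+1}$, the condition in Theorem~\ref{criteria}\textup{(ii)} is equivalent to the irreducibility of $L$.
\end{corollary}
\begin{proof}
Suppose that $L$ is irreducible. Any reordering of the factors has the same dimension and contains a highest weight vector of $\ell$-weight $\pi$, so it has $L$ as a subquotient and is irreducible too. Hence the product of any two of the factors is irreducible, and the result just quoted applies.
\end{proof}

\subsection{On the structure of the local Weyl modules}\label{s:main}

\begin{theorem}\label{main}
Let $\g$ be any complex simple Lie algebra. If $\re a_1\geq\cdots\geq\re a_k$, then
\[
W(\pi)\cong V_{a_1}(\omega_{b_1})\otimes\cdots\otimes V_{a_k}(\omega_{b_k}).
\]
\end{theorem}
\begin{proof}
We use induction on $k$. For $k=0$, the vector $w_\pi$ is killed by the $x^-_{i,0}$, hence by all $x^-_{i,r}$ in view of \eqref{t}, so $W(\pi)=\C$. For $k\geq1$ put
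\[
\pi'=\pi Y_{b_k,a_k}^{-1},\qquad V=V_{a_k}(\omega_{b_k}),\qquad U=\dual V.
\]
By induction we may identify $L$ with $W(\pi')\otimes V$. Proposition~\ref{bound}(ii) gives
\begin{equation}\label{right}
\re c>\re a_k-1\qquad\text{for all }(i,c)\in\Sigma(W(\pi'))\cup\Sigma(W(\pi)).
\end{equation}

\step1 \emph{There is a surjection $f:W(\pi)\to L$.}

By \eqref{right}, $(b_k,a_k-d_{b_k})\notin\Sigma(W(\pi'))$. So $L$ is a highest weight module by Proposition~\ref{cyclic}, and Theorem~\ref{finite} provides $f$. Let $K=\ker f$. Since $f(w_\pi)\neq0$, we have $K_\pi=0$.

\step2 \emph{Neither $\pi'$ nor any $\pi'A_{i,c}$ is an $\ell$-weight of $K\otimes U$.}

Every $\ell$-weight of $K\otimes U$ is $\pi'Q^{-1}R$, where $Q\neq1$ is a monomial supported in $\Sigma(W(\pi))$ and $R$ is as in Lemma~\ref{dual}. By \eqref{right} and Lemma~\ref{dual}(i), the supports of $Q$ and $R$ are disjoint. So some $A_p$ has a negative exponent in $Q^{-1}R$.

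\step3 \emph{Every module map $\eta:W(\pi')\to L\otimes U$ lifts to $W(\pi)\otimes U$.}

The map $f\otimes1$ has kernel $K\otimes U$ and is surjective on each generalized eigenspace of $H$. Choose a preimage $\xi\in(W(\pi)\otimes U)_{\pi'}$ of $\eta(w_{\pi'})$. If $h\in H$ acts on $w_{\pi'}$ by the scalar $\chi(h)$, then Lemma~\ref{shift}(i) and Step 2 give
\[
(h-\chi(h))\xi\in(K\otimes U)_{\pi'}=0,\qquad x^+_{i,r}\xi\in\bigoplus_c(K\otimes U)_{\pi'A_{i,c}}=0.
\]
By Theorem~\ref{finite}, $w_{\pi'}\mapsto\xi$ defines the lift.

\step4 \emph{$K=0$.}

By \eqref{adj}, Step 3 says that every module map $W(\pi')\otimes V\to L$ lifts to $W(\pi)$. Lifting the identity of $L$, we find that $K$ is a direct summand, and so a quotient, of $W(\pi)$. The generator $w_\pi$ maps into $K_\pi=0$. Hence $K=0$, and $f$ is an isomorphism.
\end{proof}

\begin{corollary}
For every $\pi$ we have $\dim W(\pi)=\prod_i(\dim V_0(\omega_i))^{\deg\pi_i}$. Moreover, $W(\pi)\cong L$ for every order of the factors that satisfies the condition in Theorem~\ref{criteria}\textup{(i)}.
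\end{corollary}
\begin{proof}
The formula follows from Theorem~\ref{main} after sorting the roots by their real parts. For an order as in the second claim, $L$ is a quotient of $W(\pi)$ of the same dimension.
\end{proof}

\end{document}
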